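\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\begin{document}

\begin{center}
{\Large\bf Uniqueness of the monopoles preserving\\[1mm] the radial Schr\"odinger equation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that the Dirac and Yang monopoles and their higher-dimensional analogs are the only smooth gauge fields which, together with the usual centrifugal term, preserve the radial equations of central-force problems and raise the lowest orbital number to $s$. The dimension $d\ge3$ and the compact gauge group are arbitrary. No symmetry or field equation is assumed, and the two lowest angular levels suffice. The monopoles are also singled out, for an arbitrary matrix centrifugal term, by the dipole selection rule at a single level. In all even dimensions, and for Abelian fields in three dimensions, the strength of the centrifugal term need not be prescribed either.
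\end{abstract}

\section{Introduction}

A magnetic monopole disturbs a central-force problem remarkably little. Zwanziger \cite{Z} and McIntosh and Cisneros \cite{MC} found that the Coulomb system keeps its hidden symmetry in a Dirac monopole field if an inverse-square potential is added. Iwai \cite{Iwai} obtained the five-dimensional version with the Yang monopole, and Meng \cite{Meng} constructed such systems in all dimensions. Mardoyan, Nersessian and Yeranyan \cite{MNY} showed for $d=3,5$ that the Coulomb potential plays no role here. For any central potential and any rotationally invariant metric, the monopole and its centrifugal term leave the radial equation intact, and the orbital number merely starts from $s$ instead of $0$. They expected the same in every dimension; for the monopoles of \cite{Meng} this follows from the angular spectrum computed there. Recent uses of the correspondence may be found in \cite{recent}.

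All these works start from a given symmetric field. General gauge fields on spheres were studied by Guillemin and Uribe \cite{GU} and by Kuwabara \cite{Kuw}, who related the asymptotic clustering of eigenvalues to the holonomy along great circles. That holonomy does not identify the monopole: on $S^2$, every magnetic field which is even under the antipodal map has the same flux through all hemispheres.

In this paper we turn the result of \cite{MNY} into a necessary and sufficient condition, valid in any dimension and among all smooth gauge fields. Put $\hbar=1$, $n=d-1\ge2$, $x={\bf r}/r$, and take the metric $g(r)d{\bf r}\,d{\bf r}$. In the radial gauge, a particle with $N$ internal states in an arbitrary gauge field has the Hamiltonian
\begin{equation}
{\cal H}=-\frac{1}{2g^{d/2}r^{n}}\,\partial_r\, g^{d/2-1}r^{n}\partial_r+\frac{L}{2gr^2}+U(r),
\qquad L=\nabla^*\nabla+W .
\end{equation}
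Here $\nabla$ is a smooth unitary connection in a rank $N$ Hermitian bundle $E$ over $S^n$. The centrifugal term $W(x)$ is a smooth Hermitian matrix field. Without the field and without $W$, the radial equations result from replacing $L$ by
\[
\lambda_l=l(l+n-1).
\]
To obtain the same equations by separation of variables, $L$ must have an $r$-independent eigenbasis with such eigenvalues. Then $L$ does not depend on $r$, and neither do $\nabla$ and $W$, which it determines. So the property found in \cite{MNY} reads
\begin{equation}\label{prop}
\lambda_s\in{\rm spec}\,L\subset\{\lambda_s,\lambda_{s+1},\lambda_{s+2},\dots\}.
\end{equation}
We allow any real $s\ge0$ and impose nothing on the degeneracies. We always take $\nabla$ irreducible, i.e.\ without proper parallel subbundles. For constant scalar $W$ this is no restriction, since $L$ splits over the irreducible parts.

By the {\sl monopole of charge $s$} we mean the Levi-Civita spin connection of $S^n$ in the $Spin(n)$ representation with highest weight
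\begin{equation}\label{list}
(s,\dots,s,\pm s),\ \ s=0,\tfrac12,1,\dots\ \ (d\ {\rm odd}),\qquad
(s,\dots,s),\ \ s=0,\tfrac12\ \ (d\ {\rm even}).
\end{equation}
These are the fields of \cite{Meng}, and for $d=3,5$ they are the Dirac and Yang monopoles. They satisfy (\ref{prop}) with $W$ equal to
\begin{equation}
c_s=s\Big(s+\frac{d-3}{2}\Big),
\end{equation}
which gives the terms $s^2$ and $s(s+1)$ of \cite{MNY}. Our main result is the converse. Fields are always identified up to gauge equivalence.

\medskip\noindent
{\bf (A)} {\sl Let $L$ have the lowest eigenvalue $\lambda_s$ and no eigenvalue strictly between $\lambda_s$ and $\lambda_{s+1}$, and let $W(x)\ge c_s$ everywhere. Then the field is a monopole of charge $s$, and $W=c_s$. In particular, for $W=c_s$ the property (\ref{prop}) holds if and only if the field is a monopole of charge $s$.}

\medskip\noindent
We derive it from a statement which assumes nothing about the eigenvalues or about $W$. Call a real number $z$ {\sl crossed} if some $x_i$ has a nonzero matrix element between eigenfunctions of $L$ with eigenvalues $\lambda<z<\lambda'$.

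\medskip\noindent
{\bf (B)} {\sl Some $z$ above the lowest eigenvalue of $L$ is not crossed if and only if the field is one of the monopoles (\ref{list}) and $W$ is a constant scalar.}

\medskip\noindent
In three cases we also remove the link between $W$ and $s$ assumed in (A).

\medskip\noindent
{\bf (C)} {\sl Let (\ref{prop}) hold with $W=c$, an arbitrary real constant. Then the field is a monopole of charge $s$ and $c=c_s$, provided that (i) $d=3$ and $N=1$; or (ii) $d=3$ and each $\lambda_l$ has degeneracy at most $N(2l+1)$; or (iii) $d$ is even.}

\medskip
The text has four further sections. {\sl Section 2} treats the homogeneous fields, and {\sl Section 3} proves (B) and (A). {\sl Section 4} settles case (i) of (C) and shows that an extra hypothesis is needed for non-Abelian fields in $d=3$. {\sl Section 5} settles cases (ii) and (iii).

\section{Homogeneous monopoles}

Let us take the Levi-Civita spin connection in an irreducible representation of $Spin(n)$ with any highest weight $\tau=(\tau_1,\dots,\tau_k)$, $k=[n/2]$. By Frobenius reciprocity and the classical branching rule \cite{GW}, the sections contain exactly once each representation of $Spin(d)$ whose highest weight $\Lambda$ satisfies $\Lambda_i-\tau_1\in\mathbb Z$ and
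\begin{equation}\label{branch}
\begin{aligned}
&\Lambda_1\ge\tau_1\ge\Lambda_2\ge\dots\ge\tau_{k-1}\ge\Lambda_k\ge|\tau_k| &&(d\ {\rm odd}),\\
&\Lambda_1\ge\tau_1\ge\Lambda_2\ge\dots\ge\tau_k\ge|\Lambda_{k+1}| &&(d\ {\rm even}).
\end{aligned}
\end{equation}
For $d=3$ the condition is $\Lambda_1\ge|\tau_1|$. The operator $\nabla^*\nabla$ is the difference of the Casimir operators of $Spin(d)$ and $Spin(n)$. With $l=\Lambda_1$, its eigenvalues are therefore
\begin{equation}\label{cas}
\lambda_l+\sum_{i\ge2}\Lambda_i(\Lambda_i+d-2i)-\sum_{i=1}^k\tau_i(\tau_i+n-2i).
\end{equation}
They form ladders $l=|\tau_1|,|\tau_1|+1,\dots$, one for each admissible $(\Lambda_2,\Lambda_3,\dots)$.

Multiplication by $x_i$ changes $l$ by at most one, since $x$ is a vector. Moreover, consecutive steps of a ladder are always joined by a nonzero matrix element. Indeed, the section of highest weight $\Lambda$, multiplied by the linear function of highest weight $(1,0,\dots,0)$, is a nonzero section of highest weight $\Lambda+(1,0,\dots,0)$.

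For the weights (\ref{list}), the rule (\ref{branch}) gives $|\Lambda_i|=s$ for all $i\ge2$, and (\ref{cas}) reduces to $\lambda_l-c_s$. So (\ref{prop}) holds with $W=c_s$, and no eigenvalue is crossed.

Now let $\tau$ be outside the list (\ref{list}). The lowest ladder has $\Lambda_i=|\tau_i|$ for $2\le i\le k$ and, for even $d$, $\Lambda_{k+1}=0$ or $\frac12$. Either $|\tau_i|<\tau_{i-1}$ for some $i$, or $d$ is even and $\tau_k\ge1$. In both cases some $\Lambda_i$ with $i\ge2$ can be raised by one without violating (\ref{branch}). This gives a second ladder, shifted upwards by $\Delta=2\Lambda_i+d-2i+1$. Since $0\le\Lambda_i\le\tau_1-1$ and $d\ge2i$,
\[
0<\Delta<2\tau_1+n\le\lambda_{l+1}-\lambda_l\qquad(l\ge\tau_1).
\]
Take any $z$ above the ground level. If $z$ lies strictly between two steps of the lowest ladder, it is crossed. If it coincides with the step $l+1$ of that ladder, it lies strictly between the steps $l$ and $l+1$ of the second one, and is crossed again.

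Hence, among the homogeneous fields with constant scalar $W$, exactly the monopoles (\ref{list}) have an uncrossed value above the ground level.

\section{Arbitrary gauge field}

Let us drop all symmetry assumptions. For a constant vector $a\in\mathbb R^d$ put $x_a=a\cdot x$, and let $a^\top=a-x_ax$ be its gradient on the sphere. For every section $\psi$,
\begin{equation}\label{comm}
L(x_a\psi)=x_a(L+n)\psi-2\nabla_{a^\top}\psi .
\end{equation}
Suppose that $z$ lies above the ground level and is not crossed. We shall turn (\ref{comm}) into an overdetermined system for the low eigenfunctions. To handle it we use their evaluation map, a device familiar from the theory of harmonic maps into Grassmannians \cite{Nag}.

Let $V\neq0$ be the finite-dimensional span of the eigenfunctions with eigenvalues below $z$, and let $\Pi$ be the orthogonal projector onto $V$. On $V$ define
\[
M=z-L>0,\qquad K_a=\tfrac12M\,\Pi\, x_a,\qquad T=\tfrac12(M-n).
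\]
We give $V$ the scalar product $(\phi,M^{-1}\psi)$, for which $K_a$ and $T$ are Hermitian. By assumption $x_aV\subset V\oplus\ker(L-z)$. So $(z-L)x_a\psi=2K_a\psi$ for $\psi\in V$, and (\ref{comm}) becomes
\begin{equation}\label{first}
\nabla_{a^\top}\psi=K_a\psi-x_aT\psi .
\end{equation}
Let $u(x):E_x\to V$ be the adjoint of the evaluation map $\psi\mapsto\psi(x)$, and put $Q(x)=K_x-T$. At a point $x$ we choose in (\ref{first}) first $a=x$ and then $a=X$, a tangent vector. Taking adjoints, we get
\begin{equation}\label{sys}
Qu=0,\qquad u_X\equiv\nabla_Xu=K_Xu .
\end{equation}
The derivative of $Q$ along $X$ is $K_X$, and its Hessian is $-(X\cdot Y)K_x$. Differentiation of $Qu=0$ therefore gives
\begin{equation}\label{one}
(Q+1)u_X=0 .
\end{equation}
Since $K_xu=Tu$, the second covariant derivative of $u$ is
\[
u_{XY}\equiv\nabla^2_{X,Y}u=K_YK_Xu-(X\cdot Y)Tu .
\]
Differentiating $Qu=0$ twice and using this expression, we find
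\begin{equation}\label{two}
(Q+1)u_{XY}+u_{YX}+(X\cdot Y)Tu=0 .
\end{equation}

So far we have not used the equation $L\psi=(z-n-2T)\psi$, $\psi\in V$. Its adjoint form is
\[
\sum_Xu_{XX}=2Tu+u(W+n-z),
\]
where $X$ runs over an orthonormal frame. Inserting this into the trace of (\ref{two}), we obtain
\begin{equation}\label{trace}
(2Q+n+4)\,Tu=2u\,(z-n-W).
\end{equation}

Fix $x$, and let $P$ be the orthogonal projector of $V$ onto $\ker(Q+1)$. As $Q$ is Hermitian, $PQ=-P$, and $Qu=0$ implies $Pu=0$. Applying $P$ to (\ref{trace}) gives $(n+2)PTu=0$. Applying it to (\ref{two}) then gives $Pu_{YX}=0$. On the other hand, $u_Z=Pu_Z$ by (\ref{one}). Thus, at every point and for all tangent $X,Y,Z$,
\begin{equation}\label{orth}
u_Z^*\,u=0,\qquad u_Z^*\,Tu=0,\qquad u_Z^*\,u_{XY}=0 .
\end{equation}
These relations show that the three tensors
\[
u^*u,\qquad u^*Tu,\qquad G_{XY}=u_X^*u_Y
\]
are parallel. By irreducibility, a parallel Hermitian endomorphism of $E$ is a constant scalar. In particular $u^*u=\kappa$, with $\kappa>0$ because $V\ne0$. Multiplying (\ref{trace}) by $u^*$, we get
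\[
(n+4)\,u^*Tu=2\kappa(z-n-W),
\]
so $W$ is a constant scalar. Next, differentiation of $u^*u_Y=0$ gives $u^*u_{XY}=-G_{XY}$. The curvature $F$ of $\nabla$ obeys $u_{XY}-u_{YX}=-uF(X,Y)$, and therefore
\begin{equation}
\kappa F(X,Y)=G_{XY}-G_{YX},\qquad \nabla F=0 .
\end{equation}

By the theorem of Guijarro, Sadun and Walschap \cite{GSW}, a unitary connection with parallel curvature on $S^n$ is associated, through a representation of $Spin(n)$, with the canonical connection of $Spin(n+1)\to S^n$. (The Ricci identity makes $F$ at one point a representation of $so(n)$, and a parallel $F$ fixes the connection in the geodesic gauge.) The representation is irreducible because $\nabla$ is. So the field is one of those of Section 2, and it must belong to the list (\ref{list}). The opposite implication was checked there as well. This proves (B).

Let us pass to (A). We use the commutator argument of Payne, P\'olya and Weinberger \cite{PPW}, in the form developed in \cite{HS,EHI}. Let $\psi$ be any normalized ground state. On the sphere $\sum x_i^2=1$ and $\sum x_i\,dx_i=0$, so (\ref{comm}) yields
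\[
\sum_i\big(x_i\psi,(L-\lambda_s)x_i\psi\big)=n,\qquad
\sum_i\|(L-\lambda_s)x_i\psi\|^2=n^2+4\big[\lambda_s-(\psi,W\psi)\big].
\]
Since $\lambda_{s+1}-\lambda_s=2s+n$ and $\lambda_s-ns/2=c_s$, these combine into
\begin{equation}\label{sum}
\sum_i\big(x_i\psi,(L-\lambda_s)(L-\lambda_{s+1})x_i\psi\big)=4\big[c_s-(\psi,W\psi)\big].
\end{equation}
Under the hypotheses of (A), the left side is nonnegative and the right side is nonpositive. Both vanish, so every $x_i\psi$ lies in $\ker(L-\lambda_s)\oplus\ker(L-\lambda_{s+1})$. This means that $z=\lambda_{s+1}$ is not crossed. By (B), the field is a monopole of some charge $s'$ and $W$ is constant, and (\ref{sum}) gives $W=c_s$. The dipole transition from the ground level of this monopole raises the eigenvalue by $2s'+n$, whence $s'=s$. This proves (A).

Let us note a purely spectral form of the result. Denote by $\mu_1<\mu_2$ the two lowest distinct eigenvalues of $\nabla^*\nabla$, and apply (A) with $s=2\mu_1/n$ and $W=c_s$. We get
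\begin{equation}
\mu_2-\mu_1\le n+\frac4n\,\mu_1,
\end{equation}
with equality exactly for the monopoles (\ref{list}). The inequality is the gauge-field version of the scalar bound of \cite{EHI}, where its saturation by the free sphere was observed. The new point is that equality determines the field.

\section{Dirac monopole}

Let $d=3$, $N=1$, and let (\ref{prop}) hold with $W=c$. The field is now an arbitrary smooth function $B(x)$ on $S^2$. We probe it by Gaussian beams, which are quasimodes concentrated near a great circle \cite{Ral}.

Choose the circle as the equator, with longitude $t$ and latitude $y$. Near it take the gauge $A_y=0$, $A_t=a_0-\alpha(t,y)$, where $a_0$ is constant and
\[
\alpha=b(t)y+\tfrac12\beta(t)y^2+O(y^3),\qquad b=B|_{y=0},\quad\beta=\partial_yB|_{y=0}.
\]
The holonomy of the circle is $e^{2\pi ia_0}$, and
\[
L=-\frac1{\cos y}\,\partial_y\cos y\,\partial_y+\frac{(-i\partial_t-A_t)^2}{\cos^2y}+c .
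\]
For a large integer $m$ put $\mu=m-a_0$, and consider
\[
\psi=e^{imt}(\cos y)^{\mu}f,\qquad f=1+y\,\phi(t).
\]
We cut $\psi$ off outside a fixed neighborhood of the equator, which produces exponentially small errors. With $D=-i\partial_t+\alpha$, one has $(L-\lambda_\mu)\psi=e^{imt}(\cos y)^\mu R$, where
\begin{equation}\label{beam}
\begin{aligned}
R&=(2\mu+1)\phi\tan y+\frac{(2\mu D+D^2)f}{\cos^2y}+cf\\
&=2\mu y\,(\phi-i\phi'+b)+\mu y^2(\beta+2b\phi)+c+O(|y|+\mu|y|^3).
\end{aligned}
\end{equation}
For the normalized weight $(\cos y)^{2\mu+1}$ we have $\langle|y|^p\rangle=O(\mu^{-p/2})$ and $\mu\langle y^2\rangle\to\frac12$.

First take $\phi=0$. Then $\|(L-\lambda_\mu)\psi\|=O(\sqrt\mu)\|\psi\|$, so $\lambda_\mu$ lies within $O(\sqrt\mu)$ of the spectrum. By (\ref{prop}), this is possible for all large $m$ only if $\mu-s\in\mathbb Z$. Thus all great circles have the same holonomy, in accordance with \cite{GU,Kuw}. By continuity, all hemispheres carry the same flux, so the odd part of $B$ has zero integral over each of them. Integration over hemispheres multiplies a spherical harmonic of degree $j$ by $2\pi\int_0^1P_j$, with $P_j$ the Legendre polynomial, and this is nonzero for odd $j$. Hence $B(-x)=B(x)$. It follows that $b=\sum b_ke^{ikt}$ contains only even $k$, and that $\beta$ has zero mean.

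We may now choose $\phi=-\sum b_ke^{ikt}/(k+1)$, which removes the first term of the expansion (\ref{beam}). Then $\|(L-\lambda_\mu)\psi\|=O(1)\|\psi\|$. Every eigenvalue either equals $\lambda_\mu$ or differs from it by at least $2\mu$, so
\[
|(\psi,(L-\lambda_\mu)\psi)|\le\frac{\|(L-\lambda_\mu)\psi\|^2}{2\mu}=O(\mu^{-1})\|\psi\|^2 .
\]
By (\ref{beam}), however, $(\psi,(L-\lambda_\mu)\psi)/\|\psi\|^2$ tends to $c+\frac1{2\pi}\int b\phi\,dt$. This limit must vanish. Using $|b_{-k}|=|b_k|$ and the Fourier series of $|\sin t|$, we obtain on every great circle
\begin{equation}\label{band}
c=b_0^2-2\sum_{k=2,4,\dots}\frac{|b_k|^2}{k^2-1}
=\frac1{8\pi}\int_0^{2\pi}\!\!\int_0^{2\pi}b(t)\,b(t')\,|\sin(t-t')|\,dt\,dt' .
\end{equation}
Let us average the last expression over all great circles. The angular distance $\theta$ between the two points acquires the distribution $\frac12\sin\theta\,d\theta$, so the points become independent and uniform on $S^2$. Hence $c=\bar B^2$, where $\bar B$ is the mean value of $B$. Now $b_0$ is a continuous function on the connected space of great circles, and its average is $\bar B$. By (\ref{band}), $|b_0|\ge|\bar B|$, with equality only if $B$ is constant on that circle.

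If $\bar B\ne0$, then $b_0$ cannot change sign. Its average equals $\bar B$ only if $b_0\equiv\bar B$, so $B$ is constant.

If $\bar B=0$, then $b_0=0$ only on the circles where $B$ vanishes identically. Suppose that $B(p)\neq0$ at some point $p$. On the connected family of circles through $p$, the function $b_0$ is nonzero and has a fixed sign. Any two such points lie on a common circle, so this sign does not depend on $p$. On all remaining circles $b_0=0$. The average of $b_0$ is then nonzero, a contradiction. So $B=0$.

Hence the field is a Dirac monopole and $c=B^2$. By Section 2 its charge is $s$, which proves case (i) of (C).

For $N=2$ an additional hypothesis is needed. Take the Wu--Yang type potential ${\bf A}=q\,x\times\boldsymbol\sigma$, where $\boldsymbol\sigma$ are the Pauli matrices, and put $c=-q(q-1)$. In terms of the orbital momentum $\boldsymbol\ell$,
\begin{equation}\label{ex}
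L=\boldsymbol\ell^2+2q\,\boldsymbol\sigma\cdot\boldsymbol\ell+q(q+1).
\end{equation}
On $\boldsymbol\ell^2=j(j+1)$ the operator $\boldsymbol\sigma\cdot\boldsymbol\ell$ takes the values $j$ and, if $j\ge1$, $-j-1$. So the eigenvalues of $L$ are $\lambda_{j+q}$ with $j\ge0$ and $\lambda_{j-q}$ with $j\ge1$. Since $\lambda_{-l-1}=\lambda_l$, the property (\ref{prop}) holds with $s=0$ for every integer $q\ge2$, although $c<0$. The field is irreducible, because otherwise case (i) would give $c\ge0$.

\section{Degeneracy of the levels}

Let (\ref{prop}) hold with $W=c$, for arbitrary $d$ and $N$. Put $\rho=(n-1)/2$ and $\nu=l+\rho>0$. The eigenvalues of $L+\rho^2$ are $\nu^2$, and we denote their degeneracies by $m(\nu)$. We need two standard facts on Laplace-type operators in bundles over $S^n$.

The first concerns the wave trace $\sum m(\nu)e^{-i\nu t}$ \cite{DG}. It is smooth outside $2\pi\mathbb Z$. If it is multiplied by a function $\chi\in C_0^\infty(-2\pi,2\pi)$ equal to $1$ near $0$, its Fourier transform has an asymptotic expansion in the powers $\nu^{n-1},\nu^{n-2},\dots$ as $\nu\to+\infty$. The second is the heat expansion \cite{Gil},
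\begin{equation}\label{heat}
\sum m(\nu)e^{-t\nu^2}\sim\frac{N\,{\rm vol}(S^n)}{(4\pi t)^{n/2}}\big(1+ht+\dots\big),\qquad h=\frac{n(n-1)}6-\rho^2-c,
\end{equation}
where the bracket contains only integer powers of $t$.

We begin with an argument of Colin de Verdi\`ere \cite{CdV}. Choose $\chi$ so that $\sum_k\chi(t+2\pi k)=1$. At the points $\nu\in s+\rho+\mathbb Z$ the above Fourier transform is then exactly $2\pi m(\nu)$. So $m(\nu)$ is a polynomial of degree at most $n-1$, up to $O(1/\nu)$. Its $n$-th finite difference is an integer tending to zero, and thus vanishes for large $\nu$. Hence, for large $\nu$,
\[
m(\nu)=p(\nu)=\sum_{j=0}^{n-1}p_j\nu^j .
\]
Let $\nu_0\in(0,1]$ be the least positive element of $s+\rho+\mathbb Z$. On $\nu_0,\nu_0+1,\dots$ put $\delta=m-p$, with $m=0$ below the ground level. The function $\delta$ has finite support, and
\begin{equation}\label{zeta}
\zeta(w)\equiv\sum m(\nu)\nu^{-w}=\sum_jp_j\,\zeta_H(w-j,\nu_0)+\sum_\nu\delta(\nu)\nu^{-w}.
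\end{equation}
Here $\zeta_H(w,a)$ is the Hurwitz function. Its only pole is at $w=1$, with residue $1$, and $\zeta_H(-i,a)=-{\cal B}_{i+1}(a)/(i+1)$ for $i=0,1,\dots$, where ${\cal B}_i$ are the Bernoulli polynomials.

By (\ref{heat}), $\Gamma(w/2)\zeta(w)$ has poles only at $w=n,n-2,n-4,\dots$, with residues equal to twice the successive heat coefficients. Comparing with (\ref{zeta}), we see that $p$ has the parity of $n-1$, that $p_{n-1}>0$, and that
\begin{equation}\label{ratio}
\frac{p_{n-3}}{p_{n-1}}=\Big(\frac n2-1\Big)h\qquad(n\ge3).
\end{equation}

For $d=3$ this comparison gives $p(\nu)=2N\nu$ and $\zeta(0)=Nh=N(\frac1{12}-c)$. Let us evaluate $\zeta(0)$ as in (\ref{zeta}), but starting the Hurwitz sum at the ground level. Since $2\zeta_H(-1,s+\frac12)=\frac1{12}-s^2$, we get
\begin{equation}
N(s^2-c)=\sum_{l=s,s+1,\dots}\big[m(l+\tfrac12)-N(2l+1)\big].
\end{equation}
If no degeneracy exceeds $N(2l+1)$, then $c\ge s^2$, and (A) applies. This proves case (ii) of (C).

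Now let $d$ be even. Then $\rho$ is a positive integer, and $p$ is an even polynomial of degree $2\rho$. As $n$ is odd, $\Gamma(w/2)\zeta(w)$ is regular at $w=0,-2,-4,\dots$, so $\zeta$ vanishes there:
\begin{equation}\label{bern}
\sum_{j\ {\rm even}}p_j\,\frac{{\cal B}_{2k+j+1}(\nu_0)}{2k+j+1}=\sum_\nu\delta(\nu)\nu^{2k},\qquad k=0,1,2,\dots
\end{equation}
The Fourier series of the Bernoulli polynomials gives
\[
{\cal B}_{2i+1}(\nu_0)=(-1)^{i+1}\frac{2\,(2i+1)!}{(2\pi)^{2i+1}}\big(\sin2\pi\nu_0+O(4^{-i})\big).
\]
If $\sin2\pi\nu_0\ne0$, the term $j=2\rho$ dominates the left side of (\ref{bern}) and grows factorially with $k$, whereas the right side grows at most exponentially. So $\nu_0=\frac12$ or $\nu_0=1$. For these values the left side vanishes for all $k\ge1$, which forces $\delta\equiv0$. If $\nu_0=1$, the equation with $k=0$ also gives $p(0)=0$.

Thus $m(\nu)=p(\nu)$ holds even below the ground level $\nu=s+\rho$, where it says that $p$ vanishes. Let us count the zeros.

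For $\nu_0=1$ the number $s$ is an integer. The polynomial $p$ has a double zero at $0$ and zeros at $\pm1,\dots,\pm(s+\rho-1)$, which makes $2(s+\rho)$ in total. Since its degree is $2\rho$, we get $s=0$.

For $\nu_0=\frac12$ the number $s$ is half-odd. The zeros $\pm\frac12,\dots,\pm(s+\rho-1)$ make $2(s+\rho)-1$ in total, and we get $s=\frac12$.

In both cases all the zeros of $p$ have been found. So $p$ is determined by $s$ up to a factor, and by (\ref{ratio}) $c$ is determined by $s$ as well. The monopole of charge $s$ satisfies the same hypotheses with the constant $c_s$. Hence $c=c_s$, and (A) completes the proof of (C).

\section*{Conclusion}

We have proved that the correspondence of \cite{MNY} characterizes the monopoles. In any dimension $d\ge3$, an irreducible smooth gauge field with the centrifugal term $c_s/2gr^2$ preserves the radial equations, with lowest orbital number $s$, if and only if it is one of the fields (\ref{list}). Rotational symmetry, the gauge representation and the quantization of $s$ all follow from the two lowest angular levels. For even $d$, and for Abelian fields in $d=3$, the classification covers every constant centrifugal term.

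For odd $d$ one case is left open. By (A), any further solution of (\ref{prop}) with constant $W=c$ must have $c<c_s$. The example (\ref{ex}) shows that such solutions exist in $d=3$ with $c<0$. We do not know whether there are any with a repulsive term, $0\le c<c_s$. By (B), they would necessarily violate the dipole selection rule at every excited level.

\end{document}
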